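\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MC}{\mathsf{MC}}
\renewcommand{\exp}{\mathsf{exp}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\ci}{\mathsf{i}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tensor}{\otimes}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\BarC}{\operatorname{Bar}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
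\newtheorem{remark}[theorem]{Remark}

\title{On exponential groups and dilations of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how large the rational order of dilation of the cotangent bundle of a closed $n$-manifold can be, in answer to a question of Zhou. For rationally inessential manifolds, the values that occur are exactly $1,\ldots,\lfloor (n+1)/3\rfloor$. For simply connected manifolds, the largest value is $\lfloor (n+4)/6\rfloor$. The simply connected examples come from classifying spaces of exponential groups of matrix Lie algebras.
\end{abstract}

\section{Introduction}
Dilations in symplectic cohomology were introduced by Seidel and Solomon \cite{SS}, and Zhou \cite{Zhou}, following work of Zhao \cite{Zhao}, refined them to a numerical invariant of Liouville domains, the \emph{order of dilation}. It is monotone under exact embeddings and therefore obstructs exact Lagrangian submanifolds. For the cotangent bundle of a closed spin manifold $Q$, the order of dilation over $\QQ$ is a homotopy invariant $D(Q)$. It records the page on which the fundamental class dies in the spectral sequence for the $S^1$-equivariant homology of the free loop space. It is finite when $Q$ is \emph{rationally inessential}, meaning that $[Q]$ maps to zero in $H_*(B\pi_1Q;\QQ)$ \cite{Zhao,Li,Zhou}, and Zhou asks what it is in that case \cite[Question 5.3]{Zhou}. It equals $1$ for spheres and complex projective spaces \cite{SS}, and we know of no earlier example with $2<D(Q)<\infty$.

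In this note we find the possible values. On rationally inessential manifolds of dimension $n\geq 2$, the invariant $D$ takes exactly the values $1,\ldots,\lfloor (n+1)/3\rfloor$ (Theorem \ref{thm:inessential}). On simply connected manifolds of dimension $n\geq 2$, its maximum is $\lfloor (n+4)/6\rfloor$ (Theorem \ref{thm:simply connected}). In particular, every positive integer $p$ is the order of dilation of a simply connected manifold, and the least dimension in which this happens is $6p-4$. As a corollary, we answer a question of Li \cite{Li}: the cotangent bundle of a rationally inessential manifold need not admit a quasi-dilation.

Classes of high order are first found on two-stage Postnikov systems over aspherical spaces, by a cup length argument. The main difficulty is to get rid of the fundamental group. An excision argument moves the classes into the cyclic homology of a positively graded dg algebra $I$, and it remains to turn $I$ into a space. For this we use Berglund's multiplicative form of the Dold--Kan correspondence \cite{Berglund}. It lets us pass to the exponential group of $\gl_n I$, a simplicial group of unipotent matrices, on which traces can be computed one level at a time. The classifying space of this group is simply connected and, by \cite{Berglund}, equivalent to the Maurer--Cartan space $\MC_\bullet(\gl_n I)$.

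The proofs are topological. Floer theory enters only in the last section, where the results are translated into symplectic terms.

\section{The order of a homology class}
All homology is taken with rational coefficients, and dg algebras are non-negatively graded with differential of degree $-1$. A space with a circle action has a Gysin sequence, and a cyclic object in non-negatively graded chain complexes has a Connes sequence \cite{Loday}. We write both as
$$\cdots \to H_n \xrightarrow{\ci} HC_n \xrightarrow{\cS} HC_{n-2} \xrightarrow{\cB} H_{n-1}\to \cdots.$$
For a space, $HC_*=H_*^{S^1}$ is the homology of the Borel construction and $\cS$ is cap product with the Euler class $u\in H^2(BS^1)$.

\begin{definition}
The \emph{order} $\ord(x)$ of $x\in H_n$ is the least $k\geq 0$ such that $x\in \cB(\ker \cS^k)$, or $\infty$ if there is no such $k$.
\end{definition}

The classes of order at most $k$ form a subspace, and a map of exact sequences does not increase the order. Since $\cS$ lowers degrees, $x$ has finite order if and only if it is in the image of $\cB$, that is, if and only if $\ci(x)=0$.

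\begin{lemma}\label{lemma:detect}
If $\cS^{p-1}\zeta$ is not in the image of $\cS^p$, then $\ord(\cB\zeta)\geq p$.
\end{lemma}

\begin{proof}
Suppose that $\cB\zeta=\cB\zeta'$ with $\cS^{p-1}\zeta'=0$. By exactness $\zeta-\zeta'=\cS\eta$ for some $\eta$, whence $\cS^{p-1}\zeta=\cS^p\eta$.
\end{proof}

For a connected CW complex $X$, let $LX$ be the free loop space and $L_0X$ the component of contractible loops. We regard $H_*(X)$ as a subspace of $H_*(L_0X)$ by means of the constant loops. For a closed connected oriented manifold $Q$, we set
$$D(Q)=\ord[Q]\geq 1.$$
If $K$ is aspherical, then the equivariant map $K\to L_0K$ is a weak equivalence, so
\begin{equation}\label{eq:aspherical}
H_*^{S^1}(L_0K)= H_*(K)\tensor H_*(BS^1),\qquad H^*_{S^1}(L_0K)=H^*(K)[u].
\end{equation}

For a dg algebra $A$, let $A^\natural$ be the cyclic object $[q]\mapsto A^{\tensor(q+1)}$. Its Connes sequence relates $HH_*(A)$ and $HC_*(A)$. For a simplicial algebra, the shuffle map identifies the Connes sequence formed levelwise with that of the dg algebra of normalized chains $N(-)$. We will use the following theorem of Goodwillie \cite[\S V.1]{Goodwillie} and Burghelea--Fiedorowicz \cite{BF}.

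\begin{theorem}\label{thm:GBF}
For a simplicial group $G$, the cyclic bar construction of $G$ is naturally $S^1$-equivalent to $LBG$. Hence, the Connes sequence of $N\QQ[G]$ is naturally isomorphic to the Gysin sequence of $LBG$. \hfill $\square$
\end{theorem}

Every connected $X$ is of the form $BG$, and we write $A(X)=N\QQ[G]$. This algebra is graded by $\pi_1X=\pi_0G$. The component $L_0X$ corresponds to the direct summand of $A(X)^\natural$ spanned by the tensors whose total degree in $\pi_1X$ is the identity, which we call the \emph{identity summand}. The inclusion of constant loops corresponds to
\begin{equation}\label{eq:constant}
(g_1,\ldots,g_q)\mapsto (g_1\cdots g_q)^{-1}\tensor g_1\tensor \cdots \tensor g_q.
\end{equation}
Indeed, for discrete $G$ both maps are natural sections of the equivalence $L_0BG\to BG$ given by evaluation, and the general case follows by applying this levelwise.

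\begin{lemma}\label{lemma:manifold}
Suppose that $\pi_1X$ is finitely presented, and let $x\in H_n(X)$ with $n\geq 4$. There are a closed connected stably parallelizable $n$-manifold $Q$ and a map $f\colon Q\to X$ such that $\pi_1(f)$ is an isomorphism and $f_*[Q]$ is a non-zero multiple of $x$. In particular, $D(Q)\geq \ord(x)$.
\end{lemma}

\begin{proof}
Rational framed bordism agrees with rational homology, so a non-zero multiple of $x$ is represented by a framed manifold. Framed surgeries on $0$-spheres make it connected and $\pi_1(f)$ surjective. The kernel of $\pi_1(f)$ is then normally generated by finitely many elements, which can be killed by framed surgeries on circles as $n\geq 4$.
\end{proof}

\section{Power maps}
Let $\psi\colon L_0X\to L_0X$ be the map $(\psi\gamma)(z)=\gamma(z^2)$. We say that a homology class has \emph{weight} $j$ if it lies in the generalized eigenspace of $\psi$ for the eigenvalue $2^j$. This is the familiar Hodge decomposition (cf.~\cite{BFG}). We include proofs since we allow arbitrary fundamental groups.

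\begin{lemma}\label{lemma:weights}
The space $H_q(L_0X)$ is the direct sum of its parts of weights $0,\ldots,q$, and the part of weight $0$ is $H_q(X)$.
\end{lemma}

\begin{proof}
The map $\psi$ acts on the fibration $\Omega_0X\to L_0X\xrightarrow{\ev} X$, by the identity on the base and by squaring on the fibre. By the Milnor--Moore theorem, $H_*(\Omega_0X)$ is the enveloping algebra of a positively graded Lie algebra, and squaring acts by $2^j$ on the $j$th symmetric power of this Lie algebra. Thus, for $r>0$, the operator $\prod_{j=1}^r(\psi-2^j)$ vanishes on $H_r(\Omega_0X)$. By the Serre spectral sequence, the kernel of $\ev_*$ in degree $q$ is annihilated by a product of factors $\psi-2^j$ with $1\leq j\leq q$. The constant loops form a complement to this kernel and are fixed by $\psi$.
\end{proof}

\begin{proposition}\label{prop:general bound}
The subspaces $\cB(\ker \cS^k)\subseteq H_*(L_0X)$ are stable under $\psi$. If $x\in H_n(L_0X)$ has weight $j$ and finite order, then
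$$\ord(x)\leq \big\lfloor (n+1-j)/3\big\rfloor.$$
\end{proposition}

\begin{proof}
Let $M=L_0X$, and let $M'$ be the same space with $z\in S^1$ acting as $z^2$. Then $\psi\colon M'\to M$ is equivariant. The identity of $M$ and the squaring map of $S^1$ induce another map of Borel constructions, $\rho\colon M'_{hS^1}\to M_{hS^1}$. Its homotopy fibre is $B\ZZ/2$, so it is a rational homology equivalence. It pulls $u$ back to $2u$, and it is covered by a map of circle bundles of degree two on the fibres. Hence the automorphism $\Psi=\psi_*\rho_*^{-1}$, or rather endomorphism, of $H_*^{S^1}(M)$ satisfies
$$\Psi\ci=\ci\psi,\qquad \Psi \cS=2\cS\Psi,\qquad \cB\Psi=2\psi \cB.$$
The first claim follows. Define weights on $H_*^{S^1}(M)$ using $\Psi$. Then $\ci$ preserves weights, $\cS$ raises them by one, and $\cB$ lowers them by one. By Lemma \ref{lemma:weights} and induction on $q$ in the Gysin sequence, $H_q^{S^1}(M)$ is a direct sum of parts of integer weights at most $q$.

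Now write $x=\cB\zeta$, where we may take $\zeta\in H_{n-1}^{S^1}(M)$ to be of weight $j+1$. The class $\cS^k\zeta$ has weight $j+1+k$ and degree $n-1-2k$. It therefore vanishes when $3k>n-2-j$, which holds for $k=\lfloor (n+1-j)/3\rfloor$.
\end{proof}

\section{The Postnikov filtration}
Let $A$ be a dg algebra, and let $F^wA\subseteq A$ consist of the cycles of degree $w$ and all elements of higher degree. This filtration is multiplicative, and the projection $\gr A\to H_*(A)$ is a quasi-isomorphism of dg algebras. It induces a filtration of $A^\natural$ by cyclic subobjects $F^wA^\natural$, whose cyclic homology we denote by $HC_*(F^w)$ when $A$ is understood. The quotient $\gr^wA^\natural$ is quasi-isomorphic to the part of $H_*(A)^\natural$ of internal degree $w$. In particular, for $A=A(X)$ the map $HC_*(A)\to HC_*(\gr^0)$ is the one induced by $X\to B\pi_1X$.

\begin{lemma}\label{lemma:filtration}
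Let $A$ be a dg algebra.
\begin{enumerate}
\item $HC_q(F^w)=0$ for $q<w$.
\item For $w\geq 1$, the operator $\cS^k$ maps $HC_*(F^w)$ into the image of $HC_*(F^{w+k})$.
\item In each degree, only the zero element of $HC_*(F^1)$ lies in the image of $\cS^k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds at the chain level. A derivation of a dg algebra acts as zero on the image of $\cS$ \cite[\S III.4]{Goodwillie}. Applied to the derivation of $H_*(A)$ that multiplies by the degree, this shows that $\cS=0$ on $HC_*(\gr^w)$ for $w\geq 1$. The second claim follows by induction on $k$, and the third follows from the first two.
\end{proof}

\begin{proposition}\label{prop:finite order}
A class $x\in H_n(X)$ has finite order if and only if it maps to zero in $H_n(B\pi_1X)$.
\end{proposition}

\begin{proof}
If $\ci(x)=0$, then $x$ maps to zero in $H_n(B\pi_1X)$ by \eqref{eq:aspherical}. Conversely, suppose that $x$ maps to zero. The class $x\tensor[\mathbb{CP}^k]\in H_*(X\times BS^1)$ defines an element $x_k\in H^{S^1}_{n+2k}(L_0X)$ with $\cS^kx_k=\ci(x)$. It vanishes in $HC_*(\gr^0)$, so it comes from $HC_*(F^1)$. Then $\ci(x)$ comes from $HC_n(F^{k+1})$, which is zero for $k\geq n$.
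\end{proof}

\begin{proposition}\label{prop:simply connected bound}
If $X$ is simply connected and $n>0$, then every $x\in H_n(X)$ satisfies
$$\ord(x)\leq \big\lfloor (n+4)/6\big\rfloor.$$
\end{proposition}

\begin{proof}
Let $A=A(X)$. By Proposition \ref{prop:finite order}, $x=\cB\zeta$ for some $\zeta\in HC_{n-1}(A)$. The base point gives a splitting $HC_*(A)=HC_*(\QQ)\oplus HC_*(F^1)$, and $\cB$ vanishes on the first summand, so we may assume that $\zeta\in HC_{n-1}(F^1)$.

As $H_0(A)=\QQ$, the groups $HC_*(\gr^w)$ for $w\geq 1$ are computed by Connes' complex of the augmentation ideal $H_{>0}(A)$. A tensor $a_0\tensor\cdots\tensor a_q$ of internal degree $w$ in this complex has $q<w$, so its total degree is at most $2w-1$. Hence $HC_{n-1}(\gr^w)=0$ for $1\leq w<n/2$, and $\zeta$ comes from $F^{\lceil n/2\rceil}$. By Lemma \ref{lemma:filtration}, $\cS^k\zeta=0$ as soon as $\lceil n/2\rceil+k>n-1-2k$. This says that $3k\geq\lfloor n/2\rfloor$, which holds for $k=\lfloor (n+4)/6\rfloor$.
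\end{proof}

\begin{remark}
Proposition \ref{prop:finite order} is known, see \cite[Proposition 4.2]{Li} and \cite[Proposition 5.1]{Zhou}. The argument is the one by which Goodwillie \cite{Goodwillie} proves that periodic cyclic homology only depends on $H_0(A)$. The bound in Proposition \ref{prop:simply connected bound} comes from keeping track of degrees in it.
\end{remark}

\section{Postnikov systems over aspherical spaces}\label{sec:aspherical}
Fix integers $m\geq p\geq 1$. Let $T=(T^3)^m$ be the torus of dimension $3m$, and let $\kappa_1,\ldots,\kappa_m\in H^3(T)$ be the fundamental classes of the factors. By the Kan--Thurston theorem \cite{KT}, in its version for finite complexes \cite{Maunder}, there is a finite aspherical complex $K$ with a homology equivalence to the $(3p-1)$-skeleton of the standard cell structure on $T$. Thus, $H_q(K)\to H_q(T)$ is an isomorphism for $q<3p$, and $H_q(K)=0$ for $q\geq 3p$.

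Let $X'$ be the homotopy fibre of
$$(\kappa_1,\ldots,\kappa_m)\colon T\to K(\QQ^m,3),$$
and let $X=X_{m,p}$ be the pullback of $X'\to T$ to $K$. The group $\pi=\pi_1X=\pi_1K$ is finitely presented and acts trivially on $V=\pi_2X=\QQ^m$, and there are no other homotopy groups. Hence, with $V$ placed in degree one, there is an isomorphism of algebras
\begin{equation}\label{eq:pontryagin}
H_*\big(A(X)\big)=H_*(\Omega X)\cong \QQ[\pi]\tensor \Lambda V,
\end{equation}
where $\Lambda V$ is the exterior algebra. The same holds for $X'$, with $\pi_1T$ in place of $\pi$.

\begin{proposition}\label{prop:class}
Let $w=m-p+1$. There is a class in $HC_{m+2p-2}\big(F^wA(X)^\natural\big)$ whose image $\zeta\in HC_*(A(X))$ lies in $H_*^{S^1}(L_0X)$ and satisfies $\ord(\cB\zeta)\geq p$.
\end{proposition}

\begin{proof}
We work in the identity summands throughout. By \eqref{eq:aspherical}, the $\kappa_i$ define equivariant classes on $L_0T$, and we pull these back to $L_0X'$. The underlying non-equivariant classes vanish, because they are pulled back along $L_0X'\xrightarrow{\ev} X'\to T$. By the Gysin sequence, $\kappa_i=u\xi_i$ for some $\xi_i\in H^1_{S^1}(L_0X')$. Set $\phi=\xi_1\cdots\xi_m$. Then
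$$u^m\phi=\kappa_1\cdots\kappa_m,\qquad u^p\phi=\kappa_1\cdots\kappa_p\,\xi_{p+1}\cdots\xi_m.$$
Since $H^{3p}(K)=0$, the class $u^p\phi$ restricts to zero on $L_0X$.

Let $\tau=\ci[T]\in H^{S^1}_{3m}(L_0T)$, viewed as an element of $HC_{3m}(\gr^0)$ for the algebra $A(X')$. By \eqref{eq:aspherical}, $\tau$ lies in the image of every power of $\cS$. Then so does its boundary in $HC_{3m-1}(F^1)$, which therefore vanishes by Lemma \ref{lemma:filtration}(3). So $\tau$ lifts to a class $\zeta_0\in H^{S^1}_{3m}(L_0X')$. As $\cS\tau=0$, the class $\cS\zeta_0$ comes from $F^1$. By Lemma \ref{lemma:filtration}(2), $\cS^w\zeta_0$ comes from a class in $HC_*\big(F^wA(X')^\natural\big)$, of degree $3m-2w=m+2p-2$.

Next, we lift this class to $X$. By \eqref{eq:pontryagin} and the K\"unneth theorem, the map $\gr A(X)^\natural\to\gr A(X')^\natural$ is given on the Hochschild homology of the identity summands by
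$$H_*(K)\tensor HH_*(\Lambda V)\to H_*(T)\tensor HH_*(\Lambda V).$$
In internal degree $v$, its cone therefore has no Hochschild homology, and hence no cyclic homology, below degree $3p+v$. The filtrations are finite in each degree, so the cone of $F^wA(X)^\natural\to F^wA(X')^\natural$ has no cyclic homology below degree $3p+w=m+2p+1$. This gives the lift. Let $\zeta$ be its image in $H_*^{S^1}(L_0X)$.

Since $w+p-1=m$, we have
$$\langle\phi,\cS^{p-1}\zeta\rangle=\langle\phi,\cS^m\zeta_0\rangle=\langle\kappa_1\cdots\kappa_m,\tau\rangle=\pm1.$$
On the other hand, $\phi$ vanishes on the image of $\cS^p$ in $H_*^{S^1}(L_0X)$. Lemma \ref{lemma:detect} now applies.
\end{proof}

\begin{theorem}\label{thm:inessential}
Let $n\geq 2$. An integer $p$ equals $D(Q)$ for some closed connected oriented rationally inessential $n$-manifold $Q$ if and only if
$$1\leq p\leq \big\lfloor (n+1)/3\big\rfloor.$$
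Each of these values is attained by a stably parallelizable manifold.
\end{theorem}

\begin{proof}
The class $[Q]$ has weight $0$, so the upper bound follows from Propositions \ref{prop:finite order} and \ref{prop:general bound}.

For the converse, first let $n=3p-1$. If $p=1$, take $Q=S^2$. If $p\geq 2$, apply Proposition \ref{prop:class} with $m=p$, and decompose $\cB\zeta\in H_n(L_0X)$ into classes $x_j$ of weight $j$. By Proposition \ref{prop:general bound}, all $x_j$ have finite order, and $\ord(x_j)\leq p-1$ for $j\geq 1$. As their sum has order at least $p$, so does $x_0\in H_n(X)$. By Proposition \ref{prop:finite order}, $x_0$ maps to zero in $H_n(B\pi)$. The manifold $Q$ that Lemma \ref{lemma:manifold} associates to $x_0$ is therefore rationally inessential with $D(Q)\geq p$, and equality holds by the upper bound.

For $n>3p-1$, multiply this manifold by the torus $T'$ of dimension $n-3p+1$. The equivariant map $L_0Q\times T'\to L_0(Q\times T')$ is a weak equivalence. So the Gysin sequence of $L_0(Q\times T')$ is that of $L_0Q$ tensored with $H_*(T')$, and $D(Q\times T')=D(Q)=p$.
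\end{proof}

\section{Excision}
In this section, $A$ is a dg algebra whose homology is of the form $H=R\tensor\Lambda V$, where $R=H_0(A)$ and $V$ lies in degree one. Let $\bar H=H_{>0}$ and $I=F^1A$. Then $I$ is a positively graded dg algebra without unit. We indicate the adjunction of a unit by a superscript $+$.

\begin{lemma}\label{lemma:koszul}
The group $\Tor_q^{\bar H^+}(\QQ,\QQ)$ is concentrated in internal degree $q$.
\end{lemma}

\begin{proof}
Write $E=\bar H^+$. The bar construction shows that the internal degrees are at least $q$. Assume by induction that the claim holds for all indices $j\leq q$. The quotient $H/E=R/\QQ$ is a trivial $E$-module in degree zero, so $\Tor^E_j(H,\QQ)$ lies in internal degrees at most $j$ for $j\leq q$. Tensoring the Koszul resolution for $\Lambda V$ with $R$ gives a resolution of $\bar H$ by right $H$-modules $P_i$, where $P_i$ is free on generators of degree $i+1$. Hence
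$$\Tor^E_{q+1}(\QQ,\QQ)\cong\Tor^E_q(\bar H,\QQ)$$
has a filtration by subquotients of the groups $\Tor^E_{q-i}(P_i,\QQ)$. These lie in internal degrees at most $q+1$.
\end{proof}

\begin{proposition}\label{prop:excision}
If $w\geq 1$ and $q<2w$, then every class in $HC_q(A)$ that comes from $HC_q(F^w)$ lies in the image of $HC_q(I)\to HC_q(A)$.
\end{proposition}

\begin{proof}
We compute cyclic homology with Connes' complex $C^\lambda$. It suffices to show that $F^wC^\lambda(A)/F^wC^\lambda(I)$ has no homology below degree $2w$. Passing to associated graded objects, it is enough to show that the part of $C^\lambda(H)/C^\lambda(\bar H)$ of internal degree $v$ has no homology below total degree $2v$.

Up to a shift by one, $C^\lambda(H)$ is spanned by cyclic words in the suspension $sH=sR\oplus s\bar H$. Filter it by the number $j$ of letters from $sR$. The subcomplex $C^\lambda(\bar H)$ is the part where $j=0$. Multiplying a letter from $R$ with a neighbour lowers $j$, so the $j$th filtration quotient, for $j\geq 1$, is the desuspension of
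$$\Big(\big(sR\tensor \BarC(\bar H)\big)^{\tensor j}\Big)_{\ZZ/j},$$
where $\BarC(\bar H)=\bigoplus_{i\geq 0}(s\bar H)^{\tensor i}$ is the bar construction. By Lemma \ref{lemma:koszul}, the homology of $\BarC(\bar H)$ in internal degree $v$ is concentrated in total degree $2v$. So the homology of the $j$th quotient in internal degree $v$ is concentrated in total degree $2v+j-1\geq 2v$.
\end{proof}

\begin{remark}
The algebra $\bar H$ is far from being $H$-unital, so Wodzicki's excision theorem \cite{Wodzicki} does not apply. The proof above is a graded variant of the usual proof of that theorem (cf.~\cite{GG}), with acyclicity of the bar construction replaced by the Koszul property.
\end{remark}

\section{Exponential groups and traces}
Let $\Omega_\bullet$ be the simplicial commutative dg algebra of rational polynomial differential forms. For a positively graded dg Lie algebra $\mathfrak g$, the cycles of total degree zero $Z^0(\Omega_\bullet\tensor\mathfrak g)$ form a simplicial Lie algebra that is nilpotent in each level. The Baker--Campbell--Hausdorff product makes it a simplicial group $\exp_\bullet(\mathfrak g)$, the \emph{exponential group}. The \emph{Maurer--Cartan space} $\MC_\bullet(\mathfrak g)$ is the simplicial set of Maurer--Cartan elements in $\Omega_\bullet\tensor\mathfrak g$. The following is a special case of \cite[Theorems 5.2 and 7.1]{Berglund}.

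\begin{theorem}\label{thm:berglund}
Let $\mathfrak g$ be a positively graded dg Lie algebra, not necessarily of finite type.
\begin{enumerate}
\item The space $\MC_\bullet(\mathfrak g)$ is weakly equivalent to $B\exp_\bullet(\mathfrak g)$.
\item Integration over simplices defines a natural quasi-isomorphism of dg Lie algebras $NZ^0(\Omega_\bullet\tensor\mathfrak g)\to\mathfrak g$. \hfill $\square$
\end{enumerate}
\end{theorem}

Let $I$ be a positively graded dg algebra without unit, and consider the simplicial algebra
$$J=Z^0(\Omega_\bullet\tensor I).$$
Forms on the $r$-simplex have degree at most $r$, so $J_0=0$ and $(J_r)^{r+1}=0$. Integration $NJ\to I$ is a quasi-isomorphism of dg algebras. To see that it is multiplicative, apply Theorem \ref{thm:berglund}(2) to the matrix Lie algebra $\gl_3I$ and use $[aE_{12},bE_{23}]=abE_{13}$. Thus, we may identify the Connes sequences of $J^+$ and $I^+$.

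The exponential series identifies $\exp_\bullet(\gl_nI)$ with the simplicial group of matrices
$$G=1+M_n(J).$$
As $G_0$ is trivial, the space $Y=\MC_\bullet(\gl_nI)\simeq BG$ is simply connected. The algebra map $\QQ[G]\to M_n(J^+)$ and the generalized trace
$$\tr(a_0\tensor\cdots\tensor a_q)=\sum_{i_0,\ldots,i_q}(a_0)_{i_0i_1}\tensor(a_1)_{i_1i_2}\tensor\cdots\tensor(a_q)_{i_qi_0}$$
define a map of cyclic objects $\QQ[G]^\natural\to(J^+)^\natural$. By Theorem \ref{thm:GBF}, we obtain a map, also denoted $\tr$, from the Gysin sequence of $LY$ to the Connes sequence of $I^+$.

To evaluate it on constant loops, we need the comparison between the homology of a nilpotent Lie algebra $\nn$ over $\QQ$ and that of the discrete group $\Gamma=\exp(\nn)$ in a natural form. If $\nn$ is finite dimensional, let $\PP_q(\nn)$ be the linear dual of the space of polynomial functions on $\Gamma^q=\nn^q$. The face maps of the bar construction are polynomial, so $\PP_*(\nn)$ is a chain complex. There are natural chain maps from the bar complex of $\Gamma$ and from the Chevalley--Eilenberg complex of $\nn$,
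\begin{equation}\label{eq:van Est}
C_*(\Gamma)\xrightarrow{\alpha}\PP_*(\nn)\xleftarrow{\beta}\Lambda^*\nn.
\end{equation}
Here $\alpha$ is evaluation, and $\beta(x_1\wedge\cdots\wedge x_q)$ sends a function $f$ to the coefficient of $t_1\cdots t_q$ in
$$\sum_{\sigma\in\Sigma_q}\sgn(\sigma)f\big(e^{t_1x_{\sigma(1)}},\ldots,e^{t_qx_{\sigma(q)}}\big).$$
It is classical that both maps are quasi-isomorphisms (cf.~\cite{Hochschild,Pickel} and \cite[\S5]{SW}). This is immediate for $\nn=\QQ$, and follows in general from the Hochschild--Serre spectral sequences of a central series. An arbitrary nilpotent Lie algebra is the directed union of its finite dimensional subalgebras. Taking colimits, we obtain natural quasi-isomorphisms \eqref{eq:van Est} for all nilpotent $\nn$.

\begin{theorem}\label{thm:trace}
Let $I$ be a positively graded dg algebra without unit, and let $Y=\MC_\bullet(\gl_nI)$. For every $\zeta\in HC_{n-1}(I)$ there is a class $y\in H_n(Y)$ such that $\tr(y)=\cB\zeta$ in $HH_n(I^+)$. In particular, $\ord(y)\geq\ord(\cB\zeta)$.
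\end{theorem}

\begin{proof}
First let $J$ be any nilpotent algebra, and put $\nn=\gl_nJ$ and $\Gamma=1+M_n(J)$. Let $\bar C_q=J^+\tensor J^{\tensor q}$ be the normalized Hochschild complex of $J^+$. By \eqref{eq:constant}, the trace on constant loops is the chain map $C_*(\Gamma)\to\bar C_*$ given by
$$(g_1,\ldots,g_q)\mapsto\tr\big((g_1\cdots g_q)^{-1}\tensor(g_1-1)\tensor\cdots\tensor(g_q-1)\big).$$
On each finite dimensional subalgebra of $\nn$, this is a polynomial map with values in a finite dimensional space. It therefore factors as $\theta\alpha$ for a natural chain map $\theta\colon\PP_*(\nn)\to\bar C_*$. Extracting coefficients gives
\begin{equation}\label{eq:theta}
\theta\beta(x_1\wedge\cdots\wedge x_q)=\sum_{\sigma\in\Sigma_q}\sgn(\sigma)\tr\big(1\tensor x_{\sigma(1)}\tensor\cdots\tensor x_{\sigma(q)}\big).
\end{equation}

The group $GL_n(\QQ)$ acts on $\Lambda^*\nn$ by conjugation, and $\theta\beta$ is invariant. As in Loday--Quillen \cite{LQ} (cf.~\cite[\S10.2]{Loday}), the formula
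$$a_1\tensor\cdots\tensor a_q\mapsto a_1E_{12}\wedge a_2E_{23}\wedge\cdots\wedge a_qE_{q1}\qquad(1\leq q\leq n)$$
defines a natural chain map of degree one from $C^\lambda_{<n}(J)$ to the coinvariants of $\Lambda^*\nn$. Since $\Lambda^*\nn$ is a sum of algebraic representations of $GL_n$, the coinvariants are naturally isomorphic to the subcomplex of invariants. We get a natural chain map
$$\iota\colon C^\lambda_{<n}(J)\to\Lambda^{*+1}\nn.$$
When \eqref{eq:theta} is evaluated on the element displayed above, only the cyclic permutations contribute. The result is
$$\theta\beta\iota(a_1\tensor\cdots\tensor a_q)=\sum_{i=1}^q(-1)^{(q-1)(i-1)}\,1\tensor a_i\tensor\cdots\tensor a_q\tensor a_1\tensor\cdots\tensor a_{i-1},$$
which is the formula for Connes' operator $\cB$.

Now apply these natural maps levelwise to $J=Z^0(\Omega_\bullet\tensor I)$ and pass to total complexes. The total complex of $C_*(G)$ computes $H_*(BG)=H_*(Y)$, and $\alpha$ remains a quasi-isomorphism. The class $\zeta$ is represented by a cycle $z$ of total degree $n-1$, which lies in $C^\lambda_{<n}(J)$. Then $y=\alpha_*^{-1}[\beta\iota z]$ satisfies $\tr(y)=[\theta\beta\iota z]=\cB\zeta$.
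\end{proof}

\begin{remark}
Theorem \ref{thm:trace} is close in spirit to Goodwillie's identification of relative algebraic $K$-theory with cyclic homology \cite{Goodwillie-K}, and to the comparison of Chern characters for nilpotent ideals by Corti\~nas and Weibel \cite{CW}. The point for us is that the class lives on a simply connected space, and not on the classifying space of the full general linear group. The way we pass from $I$ to $J$ follows the comparison with Quillen's functor in \cite[\S8]{Berglund}.
\end{remark}

\section{Simply connected manifolds}

\begin{theorem}\label{thm:simply connected}
Let $n\geq 2$. Every closed simply connected $n$-manifold $Q$ satisfies
$$D(Q)\leq\big\lfloor (n+4)/6\big\rfloor,$$
and equality holds for some stably parallelizable $Q$.
\end{theorem}

\begin{proof}
The inequality is Proposition \ref{prop:simply connected bound}. For $n\leq 7$ the bound is $1$, and it is attained by $S^n$. Let $n\geq 8$, and set
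$$p=\big\lfloor (n+4)/6\big\rfloor,\qquad m=n-2p+1,\qquad w=m-p+1.$$
Since $n\geq 6p-4$, we have $m\geq 4p-3\geq p$ and
$$2w-(n-1)=n-6p+5>0.$$
Let $A=A(X_{m,p})$ and $I=F^1A$. Proposition \ref{prop:class} gives a class $\zeta\in HC_{n-1}(A)$ that comes from $F^w$ and satisfies $\ord(\cB\zeta)\geq p$. By \eqref{eq:pontryagin} and Proposition \ref{prop:excision}, it is the image of a class $\zeta'\in HC_{n-1}(I)$. The map $I^+\to A$ sends $\cB\zeta'$ to $\cB\zeta$, so $\ord(\cB\zeta')\geq p$. By Theorem \ref{thm:trace}, the simply connected space $\MC_\bullet(\gl_nI)$ carries a homology class of degree $n$ and order at least $p$. Lemma \ref{lemma:manifold} turns this into a simply connected stably parallelizable $n$-manifold with $D(Q)\geq p$.
\end{proof}

\begin{corollary}\label{cor:every order}
Every integer $p\geq 1$ equals $D(Q)$ for a closed simply connected manifold $Q$ of dimension $6p-4$, and for none of smaller positive dimension. \hfill $\square$
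\end{corollary}

\begin{remark}
For formal simply connected spaces, $\cS$ vanishes on reduced equivariant homology by a theorem of Vigu\'e-Poirrier \cite{Vigue}, so that $D=1$. Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY} study this vanishing under the name BV exactness. They prove it for spaces with positive weights, and they show that it fails for an elliptic space of formal dimension $228$. This is the closest earlier example that we are aware of. Corollary \ref{cor:every order} shows that no power of $\cS$ vanishes for all simply connected manifolds. In contrast to Theorem \ref{thm:inessential}, we have not shown that every value below the maximum occurs in each given dimension.
\end{remark}

\section{Relation to symplectic cohomology}
Let $C$ be a complex with a circle action, and let $C_{\leq k}=C\oplus Cu^{-1}\oplus\cdots\oplus Cu^{-k}$ be the $k$th stage of its equivariant complex. A Liouville domain admits a \emph{$k$-dilation} if the unit becomes exact in $C_{\leq k}$, where $C$ is the symplectic cochain complex, and the order of dilation is the least such $k$ \cite{Zhou}. A $1$-dilation is a dilation in the sense of \cite{SS}. We work over $\QQ$.

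For a closed spin manifold $Q$, the equivariant form of Viterbo's isomorphism, as used in \cite{Zhao}, \cite{Li} and \cite[\S5]{Zhou}, identifies the complex $C$ of $T^*Q$ with the chains on $LQ$ and the unit with $[Q]$. The exact sequence
$$0\to C\to C_{\leq k}\xrightarrow{u}C_{\leq k-1}\to 0$$
shows that a class dies in $C_{\leq k}$ if and only if it is obtained by applying $\cB$ to an element in the image of $H_*(C_{\leq k-1})\to HC_*$. This image is $\ker\cS^k$. Hence the order of dilation of $T^*Q$ is $D(Q)$. As stably parallelizable manifolds are spin, Theorems \ref{thm:inessential} and \ref{thm:simply connected} hold verbatim for the order of dilation of cotangent bundles of spin manifolds.

By the monotonicity of the order of dilation under exact embeddings \cite{Zhou}, it follows that for every $k\geq 1$ there is a closed simply connected manifold of dimension $6k+2$ that is not an exact Lagrangian in any Liouville domain with a $k$-dilation.

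Finally, a \emph{quasi-dilation} exists when the image of the BV operator $\Delta=\cB\ci$ contains an invertible element of degree zero. For $T^*Q$ this is an element of $H_n(LQ)$, $n=\dim Q$, that is invertible for the loop product \cite{CS}. Li \cite{Li} leaves open whether one exists whenever $Q$ is rationally inessential.

\begin{corollary}
The cotangent bundle of a closed rationally inessential spin manifold of dimension at most $4$, or of a closed simply connected spin manifold of dimension between $2$ and $7$, admits a dilation. There are a rationally inessential spin $5$-manifold and a simply connected spin $8$-manifold whose cotangent bundles admit no quasi-dilation.
\end{corollary}

\begin{proof}
The first statement is contained in Theorems \ref{thm:inessential} and \ref{thm:simply connected}. The same theorems give manifolds $Q$ of the two required kinds with $D(Q)=2$. In dimension $5$, replace $Q$ by its connected sum with two copies of $S^1\times S^4$. The result is rationally inessential, and it has a map of degree one to $Q$, so it still has $D\geq 2$. We may thus assume in both cases that every non-trivial element of $\pi_1Q$ has a centralizer of infinite index.

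Suppose that $h\in H_n(LQ)$ is invertible and lies in the image of $\Delta$. Evaluation is a ring map to the intersection ring of $Q$, so $\ev_*h=c[Q]$ with $c\neq 0$. On a component of non-contractible loops, $\ev$ factors through the non-compact covering of $Q$ associated to a centralizer, so it is zero in degree $n$. Hence, by Lemma \ref{lemma:weights}, the part of $h$ in $H_n(L_0Q)$ has weight zero component $c[Q]$. The image of $\Delta$ is $\cB(\ker\cS)$. It splits over the components of $LQ$, and it is stable under $\psi$ by Proposition \ref{prop:general bound}. Therefore it contains $[Q]$, contradicting $D(Q)\geq 2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berglund} A.~Berglund, \emph{On exponential groups and Maurer--Cartan spaces}, arXiv preprint, May 2023.

\bibitem{BF} D.~Burghelea and Z.~Fiedorowicz, \emph{Cyclic homology and algebraic $K$-theory of spaces II}, Topology \textbf{25} (1986), 303--317.

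\bibitem{BFG} D.~Burghelea, Z.~Fiedorowicz and W.~Gajda, \emph{Adams operations in Hochschild and cyclic homology of de Rham algebra and free loop spaces}, $K$-Theory \textbf{4} (1991), 269--287.

\bibitem{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CW} G.~Corti\~nas and C.~Weibel, \emph{Relative Chern characters for nilpotent ideals}, Algebraic topology, Abel Symp., vol.~4, Springer, 2009, 61--82.

\bibitem{Goodwillie} T.~G.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{Goodwillie-K} T.~G.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. \textbf{124} (1986), 347--402.

\bibitem{GG} J.~A.~Guccione and J.~J.~Guccione, \emph{The theorem of excision for Hochschild and cyclic homology}, J. Pure Appl. Algebra \textbf{106} (1996), 57--60.

\bibitem{Hochschild} G.~Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. \textbf{5} (1961), 492--519.

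\bibitem{KT} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem{KNWY} K.~Kuribayashi, T.~Naito, S.~Wakatsuki and T.~Yamaguchi, \emph{A reduction of the string bracket to the loop product}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{Li} Y.~Li, \emph{Exact Calabi--Yau categories and odd-dimensional Lagrangian spheres}, arXiv:1907.09257.

\bibitem{Loday} J.-L.~Loday, \emph{Cyclic homology}, second ed., Grundlehren Math. Wiss., vol.~301, Springer, 1998.

\bibitem{LQ} J.-L.~Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984), 565--591.

\bibitem{Maunder} C.~R.~F.~Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. \textbf{13} (1981), 325--327.

\bibitem{Pickel} P.~F.~Pickel, \emph{Rational cohomology of nilpotent groups and Lie algebras}, Comm. Algebra \textbf{6} (1978), 409--419.

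\bibitem{SS} P.~Seidel and J.~P.~Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. \textbf{22} (2012), 443--477.

\bibitem{SW} A.~A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of Math. \textbf{136} (1992), 51--122.

\bibitem{Vigue} M.~Vigu\'e-Poirrier, \emph{Homologie cyclique des espaces formels}, J. Pure Appl. Algebra \textbf{91} (1994), 347--354.

\bibitem{Wodzicki} M.~Wodzicki, \emph{Excision in cyclic homology and in rational algebraic $K$-theory}, Ann. of Math. \textbf{129} (1989), 591--639.

\bibitem{Zhao} J.~Zhao, \emph{Periodic symplectic cohomologies and obstructions to exact Lagrangian immersions}, Ph.D. thesis, Columbia University, 2016.

\bibitem{Zhou} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds II--$k$-dilations}, arXiv:1910.06132.

\end{thebibliography}

\end{document}
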